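\documentclass{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\D}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Almost minimizers for anisotropic free transmission]{Lipschitz regularity for almost minimizers of anisotropic free transmission problems}
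\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study almost minimizers of $p$-energies of Bernoulli type whose coefficient matrix and potential are H\"older continuous in space but only measurable as functions of the solution. We prove that they are locally Lipschitz, in every dimension and for every $1<p<\infty$, provided the jumps of the conformal class of the matrix stay below a threshold depending only on $n$ and $p$. This gives the optimal regularity in the two-phase free transmission problem with a small anisotropic jump. When the dependence on the solution is continuous, we obtain $C^1$ regularity with no smallness assumption and no Dini condition.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Free transmission problems}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $1<p<\infty$. For a positive definite symmetric matrix $A$ write $|\xi|_A=(A\xi\cdot\xi)^{1/2}$. The \emph{free transmission problem} consists in minimizing
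\begin{equation}\label{eq:two-phase}
\int_\Omega |\D u^+|_{A_+}^p+|\D u^-|_{A_-}^p+\lambda_+\chi_{\{u>0\}}+\lambda_-\chi_{\{u<0\}}+f_+u^++f_-u^-,
\end{equation}
where the matrices $A_\pm$ and the scalars $\lambda_\pm$, $f_\pm$ are given functions of $x$. The two phases of $u$ are governed by different operators, and the interface between them is unknown. The gradient generally jumps across this interface, so one cannot hope for more than Lipschitz continuity.

For $p=2$ and $A_+=A_-=I$, the Lipschitz bound is due to Alt, Caffarelli and Friedman \cite{ACF84} and rests on their monotonicity formula. It was extended to almost minimizers by David and Toro \cite{DT15}, and to a H\"older continuous matrix $A_+=A_-$ in \cite{DEST21}. For proportional matrices there is still a monotonicity formula, see \cite{KLS17}. Lipschitz bounds obtained by other means include \cite{DS19} for a fully nonlinear operator, \cite{BF24} for the $p$-Laplacian, \cite{Exp26} for phases with different exponents, and \cite{DHN26} for vectorial and higher order problems.

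Much less is known when $A_+$ and $A_-$ are not proportional. Caffarelli, De Silva and Savin \cite{CDS18} proved Lipschitz continuity for two linear operators in the plane, by a topological argument. In dimensions $n\ge3$, the anisotropic monotonicity formula of Soave and Terracini \cite{ST23} yields only a H\"older exponent. The results closest to ours are those of Amaral and Teixeira \cite{AT15} for $p=2$ and of Shrivastava \cite{Shr21} for $p$-energies. They show that, given $\sigma<1$, minimizers are $C^{0,\sigma}$ once the jump of the coefficients is small in terms of $\sigma$. This leaves open whether minimizers are Lipschitz for a fixed anisotropic jump, however small. We answer this question affirmatively.

\subsection{Almost minimizers}
It costs nothing to let the coefficients jump at many levels of $u$. We therefore consider
\begin{equation}\label{eq:J}
\J(v;U):=\int_U |\D v|_{A(x,v)}^p+g(x,v),
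\end{equation}
where the symmetric matrix $A(x,s)$ and the scalar $g(x,s)$ are Borel functions on $\Omega\times\R$. Our standing assumption is that, for some $\Lambda\ge1$ and $0<\alpha\le1$,
\begin{gather}
\Lambda^{-1}I\le A(x,s)\le\Lambda I,\qquad 0\le g(x,s)\le\Lambda,\label{eq:H1}\\
\|A(x,s)-A(y,s)\|+|g(x,s)-g(y,s)|\le\Lambda|x-y|^\alpha\label{eq:H2}
\end{gather}
for all $x,y\in\Omega$ and $s\in\R$. The following notion goes back to Anzellotti \cite{Anz83}.

\begin{definition}[Almost minimizers]\label{def:alm}
Let $\kappa\ge0$, $r_0>0$ and $\omega(r)=\kappa r^\alpha$. A function $u\in W^{1,p}(\Omega)$ is an \emph{almost minimizer} of $\J$ if
$$
\J(u;B_r(x_0))\le(1+\omega(r))\,\J(v;B_r(x_0))+\omega(r)|B_r|
$$
whenever $B_r(x_0)\Subset\Omega$, $r<r_0$ and $v\in u+W^{1,p}_0(B_r(x_0))$.
\end{definition}

The classical gradient regularity theory for such functionals \cite{GG83,Man88} freezes both $x$ and $u$ in the coefficients, and so it needs a quantitative modulus of continuity in both variables. In $x$ this is unavoidable, since solutions of $\div(A(x)\D u)=0$ with continuous $A$ need not be Lipschitz \cite{JMV09}. We will see that in $u$ it is not.

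\subsection{Main results and structure of the paper}
We measure how far two positive definite matrices are from being proportional by
$$
\K(A,B):=\max_{\xi,\eta\ne0}\frac{|\xi|_A^2\,|\eta|_B^2}{|\xi|_B^2\,|\eta|_A^2}.
$$
This is the ratio of the extreme eigenvalues of $A^{-1}B$, and it satisfies $\K(A,C)\le\K(A,B)\K(B,C)$. We call $n,p,\Lambda,\alpha,\kappa,r_0$ the \emph{data}.

\begin{maintheorem}\label{mthm:I}
There is $\delta=\delta(n,p)>0$ with the following property. Suppose that, for some $0<s_0\le\infty$,
\begin{equation}\label{eq:H3}
\K(A(x,s),A(x,t))\le1+\delta\quad\text{whenever }x\in\Omega,\ |s-t|\le s_0.
\end{equation}
Then every almost minimizer $u$ of $\J$ is locally Lipschitz in $\Omega$. For $K\Subset\Omega$, the norm $\|\D u\|_{L^\infty(K)}$ is bounded in terms of the data, $s_0$, $\dist(K,\partial\Omega)$ and $\|\D u\|_{L^p(\Omega)}$. If $s_0=\infty$, then
$$
\|\D u\|_{L^\infty(K)}\le C\left(1+\|\D u\|_{L^p(\Omega)}\right),
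$$
with $C$ depending only on the data and $\dist(K,\partial\Omega)$.
\end{maintheorem}

Condition \eqref{eq:H3} does not restrict the jumps of $g$, nor those of a scalar factor in $A$. Combining the theorem with Example~\ref{ex:source} below, we get the optimal regularity for \eqref{eq:two-phase}.

\begin{corollary}\label{cor:two-phase}
Let $A_\pm$ be uniformly elliptic and H\"older continuous, let $\lambda_\pm\ge0$ be H\"older continuous, and let $f_\pm\in L^m(\Omega)$ with $m>n$. If $\K(A_+,A_-)\le1+\delta(n,p)$ in $\Omega$, then local minimizers of \eqref{eq:two-phase} are locally Lipschitz.
\end{corollary}

Although $\D u$ may be discontinuous, a suitable multiple of it is better behaved. Set
\begin{equation}\label{eq:Z}
Z:=\left(|\D u|^p_{A(x,u)}-\frac{g(x,u)}{p-1}\right)_+^{1/2}\frac{\D u}{|\D u|},
\end{equation}
with $Z=0$ where $\D u=0$.

\begin{maintheorem}\label{mthm:II}
Let $u$ be as in Theorem~\ref{mthm:I}. There is $\beta=\beta(n,p,\alpha)>0$ such that:
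\begin{enumerate}
\item If $g\equiv0$, then $Z\in C^{0,\beta}_\loc(\Omega)$.
\item In general, for every $x_0\in\Omega$, either $Z$ is $C^{0,\beta}$ near $x_0$, or
$$
\lim_{r\to0}\esssup_{B_r(x_0)}|\D u|_{A(x,u)}^p\le C(n,p)\sup g.
$$
\item If $Z$ is $C^{0,\beta}$ near $x_0$ and $Z(x_0)\neq0$, then all level sets of $u$ are $C^{1,\beta}$ hypersurfaces near $x_0$.
\end{enumerate}
\end{maintheorem}

Our last result involves no smallness assumption.

\begin{maintheorem}\label{mthm:III}
If $A$ and $g$ satisfy \eqref{eq:H1}--\eqref{eq:H2} and are continuous in $s$, then every almost minimizer of $\J$ belongs to $C^1(\Omega)$.
\end{maintheorem}

We do not treat large anisotropic jumps. In that regime Fern\'andez-Real \cite{Fer26} has constructed non-Lipschitz solutions of the related equation $\div(A_+\D u^+-A_-\D u^-)=0$ in $\R^4$. The three-dimensional question raised in that paper is not answered here.

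As in \cite{Anz83}, we compare $u$ with a solution of a model problem and iterate in Campanato spaces. A direct comparison with a $p$-harmonic function produces an error of $\delta$ times the \emph{energy}, which loses a small power of the radius. We reduce the error to $\delta$ times the \emph{excess}. To do so, we change the dependent variable anew on each ball, so that the one-dimensional solution that best fits $u$ becomes linear. Up to a null Lagrangian, the energy is then a Weierstrass excess function. The field $Z$ allows us to compare the excesses produced by different changes of variable.

Several ingredients are classical. The null Lagrangians $b(u)\cdot\D u$ come from the field theory of Weierstrass and were used for integrands measurable in $u$ in \cite{DBD83}. The quantity $|Z|^2$ is the first integral of the one-dimensional problem, familiar from Modica's estimate \cite{Mod85}. That a two-phase problem improves where the gradient is large is the guiding idea of \cite{DS19}, and our iteration is an exit time argument of the kind used in \cite{KM14}.

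Section~\ref{sec:examples} contains examples. In Section~\ref{sec:frozen} we study the functional with $x$ frozen. Theorem~\ref{mthm:I} is proved in Section~\ref{sec:lip}, and Theorems~\ref{mthm:II} and \ref{mthm:III} in Section~\ref{sec:grad}. A preliminary H\"older estimate and an iteration lemma are proved in the two appendices.

\subsection{Notation}
We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, and $\mean{f}_{x,r}=\fint_{B_r(x)}f$. We set $t_\pm=t^\pm=\max\{\pm t,0\}$ and
$$
V(\xi):=|\xi|^{\frac p2-1}\xi,\quad V(0):=0,\qquad \gamma:=\frac{g}{p-1}.
$$
The map $V$ is a bijection of $\R^n$ with $|V(\xi)|^2=|\xi|^p$. Constants denoted by $C_0$ depend only on $n$ and $p$, while those denoted by $C$ may depend on all the data. Both may change from line to line.

We use the chain rule in the following form. If $\phi$ is a bounded Borel function, $\Phi(t)=\int_0^t\phi$ and $v\in W^{1,p}$, then $\Phi(v)\in W^{1,p}$ and $\D\Phi(v)=\phi(v)\D v$ a.e. On a ball, the trace of $\Phi(v)$ is $\Phi$ of the trace of $v$.

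\section{Examples of almost minimizers}\label{sec:examples}

\begin{example}\label{ex:source}
Let $G(x,s)$ be a Carath\'eodory function with $G(x,0)=0$ and $|G(x,s)-G(x,t)|\le f(x)|s-t|$, where $f\in L^m(\Omega)$, $m>n$. Then every local minimizer $u\in W^{1,p}(\Omega)$ of $\J(v)+\int G(x,v)$ is an almost minimizer of $\J$, with $\alpha$ replaced by $\min\{\alpha,1-n/m\}$.
\end{example}

\begin{proof}
Let $B=B_r(x_0)\Subset\Omega$ and $v\in u+W_0^{1,p}(B)$. By the H\"older and Sobolev inequalities,
\begin{align*}
\J(u;B)-\J(v;B)&\le\|f\|_{L^n(B)}\|u-v\|_{L^{n/(n-1)}(B)}\le C\|f\|_{L^n(B)}\int_B|\D(u-v)|\\
&\le C\|f\|_{L^m(\Omega)}\,r^{1-n/m}\bigl(\J(u;B)+\J(v;B)+|B|\bigr).
\end{align*}
For small $r$, the term with $\J(u;B)$ on the right can be absorbed.
\end{proof}

The functional \eqref{eq:two-phase} is of this form, with $G=f_+s^++f_-s^-$. Hence Corollary~\ref{cor:two-phase} follows from Theorem~\ref{mthm:I}.

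\begin{example}\label{ex:1d}
Let $A=A(s)$ and $g=g(s)$ be independent of $x$. For $q\in\R^n\setminus\{0\}$ put
\begin{equation}\label{eq:phi}
\phi_q(s):=\frac{|q|_{A(s)}}{(|q|^p+\gamma(s))^{1/p}},\qquad\Phi_q(t):=\int_0^t\phi_q(s)\,ds.
\end{equation}
Then $\Phi_q$ is a bi-Lipschitz map of $\R$ onto itself, and $u_q(x):=\Phi_q^{-1}(q\cdot x)$ minimizes $\J$ in every ball. This is immediate from Lemma~\ref{lem:calib} below, since the integrand $E$ there is nonnegative and vanishes for $v=u_q$.
\end{example}

For these minimizers $\D u_q=q/\phi_q(u_q)$, while $Z\equiv V(q)$. The gradient is thus exactly as rough as $\phi_q$. In particular, Lipschitz regularity in Theorem~\ref{mthm:I} is optimal, and $C^1$ in Theorem~\ref{mthm:III} cannot be improved to any $C^{1,\sigma}$.

\section{Estimates for the frozen functional}\label{sec:frozen}

\subsection{The excess function and $p$-harmonic functions}
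For a positive definite matrix $B$, the Weierstrass excess of the convex function $f_B(\xi)=|\xi|_B^p$ is
$$
E_B(\xi,q):=f_B(\xi)-f_B(q)-\D f_B(q)\cdot(\xi-q)\ge0.
$$
We will use the standard inequalities (see e.g.\ \cite[Section~2]{DSV09})
\begin{equation}\label{eq:E-V}
C_0^{-1}|V(\xi)-V(q)|^2\le E_I(\xi,q)\le C_0|V(\xi)-V(q)|^2.
\end{equation}

\begin{lemma}\label{lem:EB}
If $\|B-I\|\le\eta\le1/2$, then $|E_B(\xi,q)-E_I(\xi,q)|\le C_0\eta\,E_I(\xi,q)$ for all $\xi,q\in\R^n$.
\end{lemma}

\begin{proof}
The Hessian $D^2f_B(\zeta)$ is homogeneous of degree $p-2$ in $\zeta$, and it is smooth in $(B,\zeta)$ for $\zeta\ne0$. Hence $\|D^2f_B(\zeta)-D^2f_I(\zeta)\|\le C_0\eta|\zeta|^{p-2}$, whereas $D^2f_I(\zeta)\ge p\min\{1,p-1\}|\zeta|^{p-2}I$. The claim now follows from Taylor's formula
$$
E_B(\xi,q)=\int_0^1(1-t)\,D^2f_B\bigl(q+t(\xi-q)\bigr)(\xi-q)\cdot(\xi-q)\,dt,\qquad \xi\neq q.
$$
This formula remains valid when the segment meets the origin, because $p-2>-1$.
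\end{proof}

The growth estimate that we need for the model problem is due to Diening, Stroffolini and Verde.

\begin{theorem}[{\cite[Theorem~6.4]{DSV09}}]\label{thm:DSV}
There is $\beta_0=\beta_0(n,p)>0$ such that, if $h\in W^{1,p}(B_r)$ is $p$-harmonic and $H=V(\D h)$, then for $0<\rho\le r$
$$
\int_{B_\rho}|H-\mean{H}_{0,\rho}|^2\le C_0\left(\frac\rho r\right)^{n+2\beta_0}\int_{B_r}|H-\mean{H}_{0,r}|^2.
$$
\end{theorem}

\subsection{Calibration by one-dimensional solutions}
In this subsection $A=A(s)$ and $g=g(s)$ do not depend on $x$, and we denote the corresponding functional by $\J_0$. For $q\ne0$, let $\phi_q$ and $\Phi_q$ be as in \eqref{eq:phi}, and set
$$
A_q(s):=\phi_q(s)^{-2}A(s).
$$
The function $\phi_q$ was chosen precisely so that
\begin{equation}\label{eq:first-int}
(p-1)|q|^p_{A_q(s)}=(p-1)|q|^p+g(s)\quad\text{for all }s\in\R.
\end{equation}

\begin{lemma}\label{lem:calib}
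Let $B$ be a ball and $q\neq0$. For $v\in W^{1,p}(B)$, the difference
$$
\J_0(v;B)-\int_BE_{A_q(v)}\bigl(\D\Phi_q(v),q\bigr)
$$
depends on $v$ only through its trace on $\partial B$.
\end{lemma}

\begin{proof}
Since $\D\Phi_q(v)=\phi_q(v)\D v$, we have $|\D\Phi_q(v)|_{A_q(v)}=|\D v|_{A(v)}$. Consider the bounded Borel vector function
$$
b(s):=p\,|q|_{A_q(s)}^{p-2}\,\phi_q(s)A_q(s)q.
$$
By the definition of $E$ and by \eqref{eq:first-int}, a.e.\ in $B$,
\begin{align*}
E_{A_q(v)}\bigl(\D\Phi_q(v),q\bigr)&=|\D v|^p_{A(v)}+(p-1)|q|^p_{A_q(v)}-b(v)\cdot\D v\\
&=|\D v|^p_{A(v)}+g(v)+(p-1)|q|^p-\div\left(\int_0^vb(s)\,ds\right).
\end{align*}
It remains to apply the divergence theorem.
\end{proof}

The function $\Phi_q(u)$ changes with $q$. The next lemma shows that $V(\D\Phi_q(u))$ is nevertheless close to the single field \eqref{eq:Z}, with an error that is small compared to the excess.

\begin{lemma}\label{lem:WZ}
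Let $0<\e\le1/14$, $q\ne0$ and $Q=V(q)$. Let $s\in\R$ be such that
$$
\K(A(s),I)\le1+\e,\qquad\gamma(s)\le\e|Q|^2.
$$
Then $\|A_q(s)-I\|\le7\e$. Moreover, for $\xi\ne0$ the vectors
$$
W=V(\phi_q(s)\xi),\qquad Y=\bigl(|\xi|^p_{A(s)}-\gamma(s)\bigr)_+^{1/2}\frac{\xi}{|\xi|}
$$
satisfy $|W-Y|\le C_0\sqrt\e\,|Y-Q|$.
\end{lemma}

\begin{proof}
We suppress $s$ and write $\hat q=q/|q|$ and $c=|Q|$. Then
$$
A_q=\left(1+\frac{\gamma}{c^2}\right)^{2/p}\frac{A}{A\hat q\cdot\hat q}.
$$
Its eigenvalues lie between $(1+\e)^{-1}$ and $(1+\e)^3$, which gives the first claim.

Next, let $\nu=\xi/|\xi|$, $a=|\xi|_A^p$ and $y=|Y|=(a-\gamma)_+^{1/2}$. Then $Y=y\nu$, $Q=c\hat q$ and $W=kt\nu$, where
$$
k=\left(\frac{A\hat q\cdot\hat q}{A\nu\cdot\nu}\right)^{p/4},\qquad t=\left(\frac{ac^2}{c^2+\gamma}\right)^{1/2}.
$$
The matrix $A$ is a positive multiple of $I+S$ with $0\le S\le\e I$. Therefore $|k-1|\le C_0\e|\nu-\hat q|$. Since $y|\nu-\hat q|\le|Y-Q|+|c-y|\le2|Y-Q|$, we obtain
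\begin{equation}\label{eq:k}
|k-1|\,y\le C_0\e|Y-Q|.
\end{equation}
If $a\ge\gamma$, then $t^2-y^2=\gamma(c^2-y^2)/(c^2+\gamma)$. If $a<\gamma$, then $y=0$ and $t^2\le\gamma$. In both cases
$$
|t^2-y^2|\le\e|c^2-y^2|.
$$
When $y\ge c/2$, this gives $|t-y|\le\e|c-y|(c+y)/y\le3\e|c-y|$. When $y<c/2$, it gives $|t-y|\le\sqrt\e\,c\le2\sqrt\e\,|c-y|$. Thus $|t-y|\le3\sqrt\e\,|Y-Q|$. We conclude by \eqref{eq:k} and the inequality $|W-Y|\le k|t-y|+|k-1|y$.
\end{proof}

\section{Lipschitz regularity of almost minimizers}\label{sec:lip}

\subsection{Normalization}
We begin with two consequences of Definition~\ref{def:alm}. First, for $B=B_r(x_0)$ and $v$ as in that definition,
\begin{equation}\label{eq:additive}
\J(u;B)\le\J(v;B)+Cr^\alpha\int_B(1+|\D u|^p).
\end{equation}
This is trivial if $\J(v;B)\ge\J(u;B)$, and otherwise we bound $\omega(r)\J(v;B)$ by $\omega(r)\J(u;B)$. Second, only the values of the coefficients on the range of $u$ matter.

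\begin{remark}\label{rem:trunc}
Suppose that on an open set $U\subset\Omega$ the function $u$ takes values in a closed interval $\mathcal I$. Let $\pi\colon\R\to\mathcal I$ be the nearest point projection, and let $0\le c\le\inf_{U\times\mathcal I}g$. Then $u$ is an almost minimizer in $U$ of the functional $\bar\J$ with coefficients $A(x,\pi(s))$ and $g(x,\pi(s))-c$, with $\kappa$ replaced by $(1+\Lambda)\kappa$. Indeed, if $v$ is a competitor in a ball $B\Subset U$, then so is $\pi(v)$, and
$$
\J(u;B)=\bar\J(u;B)+c|B|,\qquad\J(\pi(v);B)\le\bar\J(v;B)+c|B|.
$$
\end{remark}

Let $0<\e\le1/14$. We say that a triple $(u,A,g)$ with $u\in W^{1,p}(B_R)$ is \emph{$\e$-normalized in $B_R$} if the following three conditions hold:
\begin{itemize}
\item[(a)] \eqref{eq:H1} and \eqref{eq:H2} hold on $B_R\times\R$, with a constant $C$ in place of $\Lambda$;
\item[(b)] $\K(A(x,s),I)\le1+\e$ on $B_R\times\R$;
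\item[(c)] whenever $B_{\Lambda r}(x_0)\Subset B_R$ and $v\in u+W^{1,p}_0(B_r(x_0))$,
$$
\J(u;B_r(x_0))\le\J(v;B_r(x_0))+C\Err(x_0,r),
$$
where $\Err(x_0,r):=r^\alpha\int_{B_{\Lambda r}(x_0)}(1+|\D u|^p)$.
\end{itemize}

\begin{lemma}\label{lem:normal}
Let $u$ be an almost minimizer, and assume \eqref{eq:H3} with $\delta=\e/3$. Let $z\in\Omega$, $L=A(z,u(z))^{1/2}$ and $\tilde u(y)=u(z+Ly)$. Then there are coefficients $\tilde A$, $\tilde g$ with $\sup\tilde g\le\sup g$, and a radius $R>0$, such that $(\tilde u,\tilde A,\tilde g)$ is $\e$-normalized in $B_R$. The corresponding fields \eqref{eq:Z} are related by
\begin{equation}\label{eq:Z-change}
\tilde Z(y)=\Psi(Z(z+Ly)),\qquad\Psi(\xi):=|\xi|\frac{L\xi}{|L\xi|},\quad\Psi(0):=0.
\end{equation}
The radius $R$ depends only on the data, $\e$, a lower bound for $\dist(z,\partial\Omega)$ and, if $s_0<\infty$, on $s_0$ and $\|\D u\|_{L^p(\Omega)}$.
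\end{lemma}

\begin{proof}
By \eqref{eq:H2} and Theorem~\ref{thm:holder}, we can choose $R_1<\min\{r_0,\dist(z,\partial\Omega)/2\}$ with two properties. The first is that $\K(A(x,s),A(z,s))\le1+\delta$ for all $x\in B_{R_1}(z)$ and $s\in\R$. The second is that $u(B_{R_1}(z))$ lies in a closed interval $\mathcal I$ of length at most $s_0$. When $s_0=\infty$ we simply take $\mathcal I=\R$. With $\pi$ as in Remark~\ref{rem:trunc}, put $R=R_1/\sqrt\Lambda$ and
$$
\tilde A(y,s)=L^{-1}A(z+Ly,\pi(s))L^{-1},\qquad\tilde g(y,s)=g(z+Ly,\pi(s)).
$$
Then (a) is clear. So is \eqref{eq:Z-change}, because $\D\tilde u=L\D u$ and $|\D\tilde u|_{\tilde A}=|\D u|_A$. Condition (b) follows from
$$
\K(\tilde A(y,s),I)=\K\bigl(A(z+Ly,\pi(s)),A(z,u(z))\bigr)\le(1+\delta)^2\le1+\e.
$$
Finally, let $B_{\Lambda r}(y_0)\Subset B_R$ and $x_0=z+Ly_0$. Then
$$
z+LB_r(y_0)\subset B_{\sqrt\Lambda r}(x_0)\subset z+LB_{\Lambda r}(y_0)\Subset B_{R_1}(z).
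$$
Given a competitor in $B_r(y_0)$, we transfer it to the first of these sets and extend it by $u$ to the second. Then (c) follows from Remark~\ref{rem:trunc} and \eqref{eq:additive}, applied in $B_{\sqrt\Lambda r}(x_0)$.
\end{proof}

The map $\Psi$ is bi-Lipschitz and preserves lengths. Bounds and H\"older estimates for $\tilde Z$ therefore carry over to $Z$.

\subsection{Decay of the excess}
For an $\e$-normalized triple we define the threshold
$$
M:=\left(\e^{-1}\sup\gamma\right)^{1/2}.
$$

\begin{proposition}\label{prop:decay}
Let $(u,A,g)$ be $\e$-normalized in $B_R$, and let $B_{\Lambda r}(x_0)\Subset B_R$. Then for every $Q\in\R^n$ with $|Q|\ge M$ and every $0<\rho\le r$,
$$
\int_{B_\rho(x_0)}|Z-\mean{Z}_{x_0,\rho}|^2\le C_0\left[\left(\frac\rho r\right)^{n+2\beta_0}+\e\right]\int_{B_r(x_0)}|Z-Q|^2+C\Err(x_0,r).
$$
\end{proposition}

\begin{proof}
By continuity in $Q$ we may assume that $Q\neq0$, so that $Q=V(q)$ with $q\ne0$. Write $B=B_r(x_0)$ and $\Err=\Err(x_0,r)$. Let $\J_0$, $\phi_q$, $\Phi_q$ and $A_q$ be formed with the frozen coefficients $A(x_0,\cdot)$ and $g(x_0,\cdot)$. Since $|Q|\ge M$, the hypotheses of Lemma~\ref{lem:WZ} hold for every $s$. Also $C^{-1}\le\phi_q\le C$, with $C$ independent of $q$.

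\medskip\noindent\emph{Step 1: The competitor.}
Let $w=\Phi_q(u)$, let $h\in w+W^{1,p}_0(B)$ be $p$-harmonic in $B$, and put $v=\Phi_q^{-1}(h)$. Then $v\in u+W_0^{1,p}(B)$ and
$$
\int_B|\D v|^p\le C\int_B|\D h|^p\le C\int_B|\D w|^p\le C\int_B|\D u|^p.
$$
By the H\"older continuity in $x$, replacing $\J$ with $\J_0$ changes the energies of $u$ and $v$ in $B$ by at most $C\Err$. Hence $\J_0(u;B)\le\J_0(v;B)+C\Err$. By Lemma~\ref{lem:calib}, this is the same as
\begin{equation}\label{eq:E-comp}
\int_BE_{A_q(u)}(\D w,q)\le\int_BE_{A_q(v)}(\D h,q)+C\Err.
\end{equation}

\medskip\noindent\emph{Step 2: Comparison of $w$ and $h$.}
We have $\int_B\D(w-h)=0$ and $\int_B|\D h|^{p-2}\D h\cdot\D(w-h)=0$. Consequently,
$$
\int_BE_I(\D w,\D h)=\int_B\bigl(|\D w|^p-|\D h|^p\bigr)=\int_BE_I(\D w,q)-\int_BE_I(\D h,q).
$$
In particular $\int_BE_I(\D h,q)\le\int_BE_I(\D w,q)$. Since $\|A_q(s)-I\|\le7\e$ for all $s$, we may apply Lemma~\ref{lem:EB} to both sides of \eqref{eq:E-comp}. This yields
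$$
\int_BE_I(\D w,\D h)\le C_0\e\int_BE_I(\D w,q)+C\Err.
$$
With $W=V(\D w)$ and $H=V(\D h)$, the inequalities \eqref{eq:E-V} now give
\begin{equation}\label{eq:WH}
\int_B|W-H|^2\le C_0\e\int_B|W-Q|^2+C\Err.
\end{equation}

\medskip\noindent\emph{Step 3: Return to $Z$.}
Let $Z_0$ be defined by \eqref{eq:Z} with the frozen coefficients. By Lemma~\ref{lem:WZ},
$$
|W-Z_0|^2\le C_0\e|Z_0-Q|^2\quad\text{a.e. in }B,
$$
since both $W$ and $Z_0$ vanish where $\D u=0$. Moreover, $Z$ and $Z_0$ are nonnegative multiples of the same vector, so
$$
|Z-Z_0|^2\le\bigl||Z|^2-|Z_0|^2\bigr|\le Cr^\alpha(1+|\D u|^p)\quad\text{a.e. in }B.
$$
Combining these two bounds with \eqref{eq:WH}, we obtain
\begin{equation}\label{eq:ZH}
\int_B|Z-H|^2\le C_0\e\int_B|Z-Q|^2+C\Err.
\end{equation}
The mean value is the best constant approximation in $L^2$. Hence, by Theorem~\ref{thm:DSV},
\begin{align*}
\int_{B_\rho(x_0)}|Z-\mean{Z}_{x_0,\rho}|^2&\le2\int_{B_\rho(x_0)}|H-\mean{H}_{x_0,\rho}|^2+2\int_B|Z-H|^2\\
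&\le C_0\left(\frac\rho r\right)^{n+2\beta_0}\int_B|H-Q|^2+2\int_B|Z-H|^2\\
&\le C_0\left(\frac\rho r\right)^{n+2\beta_0}\int_B|Z-Q|^2+C_0\int_B|Z-H|^2.
\end{align*}
Inserting \eqref{eq:ZH} completes the proof.
\end{proof}

We can now fix the constants. With $C_0$ from Proposition~\ref{prop:decay}, choose first $\tau\in(0,1/2)$ and then $\e\in(0,1/14]$ so that
$$
C_0\bigl(\tau^{2\beta_0}+\e\tau^{-n}\bigr)\le\tfrac14,
$$
and set $\delta:=\e/3$ and $T:=\tau^{-n/2}$. These four numbers depend only on $n$ and $p$. We also introduce
\begin{gather*}
m(x,r):=|\mean{Z}_{x,r}|,\qquad\Theta(x,r):=\left(\fint_{B_r(x)}|Z-\mean{Z}_{x,r}|^2\right)^{1/2},\\
N(x,r):=\left(\fint_{B_{\Lambda r}(x)}(1+|Z|^2)\right)^{1/2}.
\end{gather*}
Note that $1+|Z|^2$ and $1+|\D u|^p$ are comparable. Apply Proposition~\ref{prop:decay} with $\rho=\tau r$, taking for $Q$ a point of $\{|Q|\ge M\}$ nearest to $\mean{Z}_{x,r}$. Then $|Q-\mean{Z}_{x,r}|=(M-m(x,r))_+$, and we get
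\begin{equation}\label{eq:rec1}
\Theta(x,\tau r)\le\tfrac12\Theta(x,r)+\tfrac12\bigl(M-m(x,r)\bigr)_++Cr^{\alpha/2}N(x,r).
\end{equation}
In addition, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rec2}
|m(x,\tau r)-m(x,r)|\le T\,\Theta(x,r).
\end{equation}

\subsection{The gradient bound}

\begin{theorem}[Lipschitz regularity]\label{thm:lip}
Let $(u,A,g)$ be $\e$-normalized in $B_R$, with $\e$ as fixed above. Then
$$
\|\D u\|_{L^\infty(B_{R/2})}\le C_R\left(1+\|\D u\|_{L^p(B_R)}\right),
$$
where $C_R$ depends only on $R$ and the data.
\end{theorem}

\begin{proof}
Let $x\in B_{R/2}$ be a Lebesgue point of $Z$, and let $0<r<R/(2\Lambda)$. Put $r_j=\tau^jr$, and denote by $m_j$, $\Theta_j$, $N_j$ the values of $m$, $\Theta$, $N$ at $(x,r_j)$. For $k\ge0$ consider the finite quantity
$$
X_k:=N_0+\max_{0\le j\le k}(m_j+\Theta_j).
$$

We claim that $N_j\le CX_k$ for $j\le k$. If $\Lambda r_j\ge r$, then $N_j^2\le\Lambda^nN_0^2$. Otherwise $r_{i+1}\le\Lambda r_j<r_i$ for some $0\le i<j$, and then $N_j^2\le\tau^{-n}(1+m_i^2+\Theta_i^2)$. As $N_0\ge1$, the claim follows.

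By \eqref{eq:rec1} and \eqref{eq:rec2}, Lemma~\ref{lem:iter} applies with $e_j=Cr_j^{\alpha/2}N_j$. The claim gives $\sum_{j<k}e_j\le Cr^{\alpha/2}X_k$. Furthermore, $m_0+\Theta_0+M\le CN_0$. Parts (1) and (2) of the lemma, used at each index up to $k$, therefore yield
$$
X_k\le CN_0+Cr^{\alpha/2}X_k.
$$
We fix $r$, depending only on $R$ and the data, so that the last term is at most $X_k/2$. Then $m_k\le CN_0$ for all $k$, and hence
$$
|Z(x)|^2\le CN_0^2\le C\left(1+r^{-n}\int_{B_R}|\D u|^p\right).
$$
Since $|\D u|^p\le C(1+|Z|^2)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:I}]
Apply Lemma~\ref{lem:normal} and then Theorem~\ref{thm:lip} at each point $z\in\overline K$.
\end{proof}

\section{Regularity of the gradient}\label{sec:grad}

Fix $\beta\in(0,\alpha/2]$ such that $\tau^\beta>1/2$.

\begin{proof}[Proof of Theorem~\ref{mthm:II}]
For parts (1) and (2), Lemma~\ref{lem:normal} allows us to assume that $(u,A,g)$ is $\e$-normalized and to argue near the origin. By Theorem~\ref{thm:lip}, $Z$ is bounded there. So the last term in \eqref{eq:rec1} is at most $C_1r^{\alpha/2}$ for all small $|x|$ and $r$, where $C_1$ may depend on $u$.

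We will use the following observation twice. Suppose that, for some small $r>0$,
\begin{equation}\label{eq:stay}
m(x,\tau^jr)\ge M\quad\text{for all }x\in B_r\text{ and all }j\ge0.
\end{equation}
Then \eqref{eq:rec1} becomes $\Theta(x,\tau^{j+1}r)\le\frac12\Theta(x,\tau^jr)+C_1(\tau^jr)^{\alpha/2}$. By the choice of $\beta$, induction gives $\Theta(x,\tau^jr)\le C_2\tau^{j\beta}$, with $C_2$ independent of $j$ and of $x\in B_r$. Hence $\Theta(x,\rho)\le C_3\rho^\beta$ for all $x\in B_r$ and $\rho\le r$. By Campanato's theorem, $Z$ is $C^{0,\beta}$ near the origin.

\medskip\noindent(1) If $g\equiv0$, then $M=0$ and \eqref{eq:stay} is automatic.

\medskip\noindent(2) Since $\Theta(0,r)$ is bounded, \eqref{eq:rec1} implies that $\limsup_{r\to0}\Theta(0,r)\le M$. For $x\in B_r$ we have $B_r(x)\subset B_{2r}$. Thus both $\Theta(x,r)$ and $|m(x,r)-m(0,2r)|$ are bounded by $2^{n/2}\Theta(0,2r)$.

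We apply Lemma~\ref{lem:iter} to $m(x,\tau^jr)$ and $\Theta(x,\tau^jr)$, with $e_j=C_1(\tau^jr)^{\alpha/2}$. With $S$ as in that lemma, we have
\begin{equation}\label{eq:S}
S\le2^{n/2}M+o(1),\qquad|m(x,r)-m(0,2r)|\le2^{n/2}M+o(1)
\end{equation}
as $r\to0$, uniformly in $x\in B_r$ and in the number of steps. Set
$$
\mu:=\limsup_{r\to0}m(0,r),\qquad M_*:=\bigl(1+2^{n/2}(1+2T)\bigr)M.
$$

\medskip\noindent\emph{Case 1.} $\mu>M_*$. By \eqref{eq:S}, there are arbitrarily small $r$ such that $m(x,r)\ge M+2TS$ for all $x\in B_r$. Lemma~\ref{lem:iter}(3) then gives \eqref{eq:stay}, so $Z$ is $C^{0,\beta}$ near the origin.

\medskip\noindent\emph{Case 2.} $\mu\le M_*$. By Lemma~\ref{lem:iter}(2) and \eqref{eq:S}, we have $|Z(x)|\le C_0M+o(1)$ at all Lebesgue points $x\in B_r$. Now $|\D u|^p_{A(x,u)}\le|Z|^2+\sup\gamma$ and $M^2=\e^{-1}\sup\gamma$, where $\e$ depends only on $n$ and $p$. This gives the second alternative.

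\medskip\noindent(3) Near $x_0$, the unit vector field $\nu=Z/|Z|$ is $C^{0,\beta}$, with some seminorm $C_4$. Moreover $\D u=|\D u|\nu$ a.e., and $|\D u|$ is bounded below by a positive constant. Thus $u$ is strictly increasing in all directions close to $\nu(x_0)$, and its level sets are Lipschitz graphs near $x_0$.

Let $x\ne y$ be close to $x_0$ with $u(x)=u(y)$, and put $d=|x-y|$ and $e=(y-x)/d$. If $|e\cdot\nu(x)|>C_4(2d)^\beta$, then $\partial_eu$ has a fixed sign and is bounded away from zero a.e.\ in $B_{2d}(x)$. This contradicts $u(x)=u(y)$. Hence
$$
|(y-x)\cdot\nu(x)|\le2^\beta C_4|x-y|^{1+\beta}.
$$
So each graph is differentiable everywhere, and its normal is the $C^{0,\beta}$ field $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:III}]
By \eqref{eq:H2}, $A$ and $g$ are jointly continuous, and by Theorem~\ref{thm:holder}, $u$ is continuous. Fix $z\in\Omega$ and $\eta>0$. We can find a ball $U$ centered at $z$ and a closed interval $\mathcal I\supset u(U)$ such that
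$$
\K(A(x,s),A(x,t))\le1+\delta\quad\text{for }x\in U,\ s,t\in\mathcal I,\qquad\operatorname*{osc}_{U\times\mathcal I}g\le\eta.
$$
We modify the coefficients as in Remark~\ref{rem:trunc}, with $c=\inf_{U\times\mathcal I}g$. The new potential $\bar g$ satisfies $0\le\bar g\le\eta$, and \eqref{eq:H3} holds with $s_0=\infty$. Thus Theorems~\ref{mthm:I} and \ref{mthm:II} apply in $U$. Let $Z_\eta$ be the corresponding field \eqref{eq:Z}.

Suppose first that, for some $\eta$, the field $Z_\eta$ is continuous near $z$ and $Z_\eta(z)\ne0$. Then
$$
\D u=\left(|Z_\eta|^2+\frac{\bar g(x,u)}{p-1}\right)^{1/p}\frac{Z_\eta}{|Z_\eta|_{A(x,u)}}
$$
a.e.\ near $z$, and the right-hand side is continuous.

Otherwise, for every $\eta$, either $Z_\eta$ is continuous near $z$ and vanishes at $z$, or the second alternative of Theorem~\ref{mthm:II}(2) holds. In both cases
$$
\lim_{r\to0}\esssup_{B_r(z)}|\D u|^p_{A(x,u)}\le C_0\eta.
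$$
As $\eta$ is arbitrary, $\D u$ has essential limit $0$ at $z$.

We have shown that $\D u$ has an essential limit at every point of $\Omega$. These limits form a continuous function, which agrees with $\D u$ at its Lebesgue points. Hence $u\in C^1(\Omega)$.
\end{proof}

\appendix

\section{H\"older continuity}

For Carath\'eodory integrands, the H\"older continuity of almost minimizers is due to Dolcini, Esposito and Fusco \cite{DEF96}. Since our integrands may be discontinuous in $s$, we include a proof. Condition \eqref{eq:H3} is not needed here.

\begin{theorem}\label{thm:holder}
There is $\sigma=\sigma(n,p,\Lambda)>0$ such that every almost minimizer $u$ of $\J$ belongs to $C^{0,\sigma}_\loc(\Omega)$. Its seminorm on a ball $B\Subset\Omega$ is bounded in terms of the data, $B$, $\dist(B,\partial\Omega)$ and $\|\D u\|_{L^p(\Omega)}$, and the dependence on $B$ is only through its radius.
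\end{theorem}

\begin{proof}
For $B_r(x_0)\Subset\Omega$, write $D(r)=\bigl(\fint_{B_r(x_0)}|\D u|^p\bigr)^{1/p}$. We claim that there are $\sigma,\theta,\eta_0\in(0,1)$, depending only on the data, such that
\begin{equation}\label{eq:morrey}
D(\theta r)\le\theta^{\sigma-1}D(r)\quad\text{whenever }r\le\eta_0\text{ and }D(r)\ge1/\eta_0.
\end{equation}
If instead $D(r)<1/\eta_0$, then trivially $D(\theta r)\le\theta^{-n/p}/\eta_0$. So the claim implies that the numbers $a_j=(\theta^jr)^{1-\sigma}D(\theta^jr)$ satisfy $a_{j+1}\le\max\{a_j,\theta^{-n/p}/\eta_0\}$ for $r\le\eta_0$. They are therefore bounded, and the theorem follows from Morrey's Dirichlet growth theorem.

To prove \eqref{eq:morrey}, let $r<\min\{1,r_0\}$ and $D(r)\ge1$, and consider
$$
\tilde u(y)=\frac{u(x_0+ry)-\mean{u}_{x_0,r}}{rD(r)},\qquad y\in B_1.
$$
This function has mean zero and $\fint_{B_1}|\D\tilde u|^p=1$. By \eqref{eq:H1} and \eqref{eq:additive}, for every $\varphi\in W^{1,p}_0(B_1)$,
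$$
\int_{\{\varphi\ne0\}}|\D\tilde u|^p\le\Lambda^p\int_{\{\varphi\ne0\}}|\D(\tilde u+\varphi)|^p+\eta,\qquad\eta:=C\bigl(r^\alpha+D(r)^{-p}\bigr).
$$
Let $k\in\R$ and $0<\rho<\rho'\le1$. We take $\varphi=\mp\zeta(\tilde u-k)_\pm$, where $\zeta$ is a cutoff function between $B_\rho$ and $B_{\rho'}$. With constants $C'$ depending only on $n,p,\Lambda$, this gives
$$
\int_{B_\rho}|\D(\tilde u-k)_\pm|^p\le C'\int_{B_{\rho'}\setminus B_\rho}|\D(\tilde u-k)_\pm|^p+\frac{C'}{(\rho'-\rho)^p}\int_{B_{\rho'}}(\tilde u-k)_\pm^p+\eta.
$$
Filling the hole and using \cite[Lemma~6.1]{Giu03}, we arrive at
\begin{equation}\label{eq:DG}
\int_{B_\rho}|\D(\tilde u-k)_\pm|^p\le\frac{C'}{(\rho'-\rho)^p}\int_{B_{\rho'}}(\tilde u-k)_\pm^p+C'\eta.
\end{equation}

Now let $\tilde u_j$ be any sequence of such functions, coming from almost minimizers with the same data, for which $\eta_j\to0$. A subsequence converges weakly in $W^{1,p}(B_1)$ and strongly in $L^p(B_1)$. By lower semicontinuity, the limit $u_\infty$ satisfies \eqref{eq:DG} with $\eta=0$. By De Giorgi's theorem \cite[Chapter~7]{Giu03}, there is $\sigma=\sigma(n,p,\Lambda)\in(0,1/2)$ such that
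$$
|u_\infty(y)-u_\infty(0)|\le C'|y|^{2\sigma}\quad\text{in }B_{1/2}.
$$
For $\theta\le1/4$, we use \eqref{eq:DG} for $\tilde u_j$ with both signs, $k=u_\infty(0)$, $\rho=\theta$ and $\rho'=2\theta$. Along the subsequence, we find
$$
\limsup_{j\to\infty}\fint_{B_\theta}|\D\tilde u_j|^p\le C'\theta^{p(2\sigma-1)}.
$$
Fix $\theta$ so that $C'\theta^{p\sigma}<1$. If \eqref{eq:morrey} failed for every $\eta_0$, there would be a sequence as above with $\fint_{B_\theta}|\D\tilde u_j|^p>\theta^{p(\sigma-1)}$ for all $j$. This contradicts the last estimate.
\end{proof}

\section{An iteration lemma}

\begin{lemma}\label{lem:iter}
Let $M\ge0$ and $T\ge1$. Let $m_j,\Theta_j,e_j\ge0$ satisfy, for $0\le j<k$,
$$
\Theta_{j+1}\le\tfrac12\Theta_j+\tfrac12(M-m_j)_++e_j,\qquad|m_{j+1}-m_j|\le T\Theta_j.
$$
Put $S=\Theta_0+\sum_{j<k}e_j$. Then:
\begin{enumerate}
\item $\Theta_j\le M+S$ for all $j\le k$.
\item $m_k\le m_0+6T(M+S)$.
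\item If $m_0\ge M+2TS$, then $m_j\ge M$ for all $j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $\Theta_j\le M+\Theta_0+\sum_{i<j}e_i$, which proves (1). Next, suppose that $0\le a\le b\le k$ and that $m_j\ge M$ for $a\le j<b$. Summing the first hypothesis over these $j$ gives
\begin{equation}\label{eq:sum}
\sum_{j=a}^b\Theta_j\le2\Theta_a+2\sum_{j<k}e_j.
\end{equation}

For (2), let $a\le k$ be the smallest index such that $m_j\ge M$ for $a\le j<k$. Either $a=0$, or $m_{a-1}<M$. In the latter case $m_a\le M+T(M+S)$ by (1). So $m_a\le m_0+2T(M+S)$ in both cases. By \eqref{eq:sum} and (1),
$$
m_k\le m_a+T\sum_{j=a}^k\Theta_j\le m_a+4T(M+S).
$$

For (3), suppose that $m_j\ge M$ for all $j\le b$, where $b<k$. Then \eqref{eq:sum} with $a=0$ gives $m_{b+1}\ge m_0-2TS\ge M$, and the claim follows by induction.
\end{proof}

\end{document}
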